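# A short proof of the slab theorem for minimal surfaces in $\mathbb H\times\mathbb R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collin, Hauswirth and Rosenberg proved that a properly immersed minimal annular end in a slab of $\mathbb H\times\mathbb R$ of height less than $\pi$ is a multigraph, and that a properly embedded minimal plane in such a slab is an entire graph. We give a short proof of their full theorem. It does not use the Dragging Lemma, catenoids, or the structure of the intersection of two minimal surfaces. The main step rests on one Laplacian formula, the second derivative test, and the Jordan curve theorem for polygons.

## 1. Introduction

Let $\mathbb H$ be the hyperbolic plane of curvature $-1$, with distance $d$ and closed discs $B(q,r)$. Surfaces are smooth and connected. We write an immersion into $\mathbb H\times\mathbb R$ as $(F,t)$, where $F$ is the projection to $\mathbb H$ and $t$ is the height.

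**Slab Theorem** (Collin–Hauswirth–Rosenberg [3]). *Let $(F,t):\Sigma\to\mathbb H\times\mathbb R$ be a proper minimal immersion whose image lies in a horizontal slab of height less than $\pi$.*

**(a)** *If $\Sigma$ is homeomorphic to $\mathbb S^1\times[0,\infty)$, then its end is a multigraph. That is, for some closed disc $B\subset\mathbb H$, the map $F:F^{-1}(\mathbb H\setminus B)\to\mathbb H\setminus B$ is a connected smooth covering with finitely many sheets. If $\Sigma$ is embedded, there is one sheet, so the end is a graph.*

**(b)** *Suppose $\Sigma$ is embedded and has no boundary. If $\Sigma$ is simply connected, or more generally has finite topology and one end, then $\Sigma$ is the graph of a smooth function on $\mathbb H$.*

Part (a) applies to each end of a surface of finite topology, so all such ends are multigraphs. The constant $\pi$ is optimal, as shown in [3] using a surface parametrized by Daniel [4].

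### Previous proofs

The proof in [3] rests on the Dragging Lemma. That lemma produces a path in $\Sigma$ which follows the intersection of $\Sigma$ with a moving compact minimal surface. It is proved by analysing the singularities of the intersection curves as they move. The lemma is applied to pieces of catenoids, within a tangency argument that is run first for vertical planes. The argument is then repeated for the translation-invariant minimal surfaces of Hauswirth [6] and Sa Earp–Toubiana [9], now called tall rectangles.

Lima [7] extended the theorem to generalized slabs in the spaces $\mathbb E(-1,\tau)$, and Castro-Infantes [1] treated further regions in those spaces. Both follow the same method, based on the Dragging Lemma, a family of compact minimal annuli, and tall rectangles. We know of no other proof.

### What is new

The theorem is that of [3]; our contribution is a simpler proof.

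1. **No path is dragged.** We apply a barrier to one connected component at a time. The intermediate value theorem then replaces the Dragging Lemma (Lemma 2).
2. **No theory of comparison surfaces is needed.** An elementary function replaces the catenoids. The global description of the tall rectangles is replaced by the fact that a solution of an ODE starting near an equilibrium stays near it on a given interval. A single formula (Lemma 1) handles both barriers and gives strict inequalities.
3. **No intersection curves are studied.** A free parameter makes the tangency a nondegenerate saddle. So (a) needs neither the local structure theorem for tangent minimal surfaces nor the strong maximum principle. The tangency argument is run once, without cases.

We keep the overall strategy of [3], which is to contradict a vertical tangency by joining two of its sectors through a fixed compact core. That strategy was inspired by Colding and Minicozzi [2]. Lemma 2 is a version of the catenoid barrier arguments in [2] and [9]. The deduction of (b) from (a) is a standard sliding proof of Radó's theorem [8], which we include for completeness.

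Throughout, we translate vertically so that $|t|\le a<\pi/2$ on $\Sigma$. Since $t$ is bounded, **the map $F$ is proper**.

## 2. Two lemmas

Let $\Delta$ be the Laplacian of $\Sigma$, and let $A$ be its vector-valued second fundamental form.

**Lemma 1.** *Let $\rho$ be a smooth function on an open subset of $\mathbb H$ with $|\nabla\rho|=1$, and let $g$ be a smooth function of one variable. At any interior critical point of the function $u=\rho(F)-g(t)$ on $\Sigma$,*

$$\Delta u=\Delta_{\mathbb H}\rho-\frac{g''}{1+g'^2}.$$

*Proof.* Let $e$ be a horizontal unit vector orthogonal to $\nabla\rho$. Since $|\nabla\rho|=1$, we have $\operatorname{Hess}\rho(\nabla\rho,\cdot)=0$, and hence $\operatorname{Hess}\rho(e,e)=\Delta_{\mathbb H}\rho$. So for $v$ tangent to $\Sigma$,

$$\operatorname{Hess}u(v,v)=(\Delta_{\mathbb H}\rho)\langle v,e\rangle^2-g''\langle v,\partial_t\rangle^2+\langle\nabla\rho-g'\partial_t,\,A(v,v)\rangle. \tag{1}$$

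At a critical point, $\nabla\rho-g'\partial_t$ is normal to $\Sigma$. Therefore $e$ and $(g'\nabla\rho+\partial_t)/\sqrt{1+g'^2}$ form an orthonormal basis of the tangent plane. Sum (1) over this basis. The terms containing $A$ cancel because $\Sigma$ is minimal. ∎

Recall that $\Delta_{\mathbb H}\rho=\coth\rho$ when $\rho$ is the distance to a point, and $\Delta_{\mathbb H}\rho=\tanh\rho$ when $\rho$ is the signed distance to a geodesic.

The next lemma is the only place where the value $\pi$ matters.

**Lemma 2.** *There is a constant $L=L(a)>0$ with the following property. Let $U\subset\Sigma\setminus\partial\Sigma$ be open. Let $\Omega\subset\mathbb H$ be a connected set such that $B(q,L)$ misses $F(\overline U\setminus U)$ for every $q\in\Omega$. If $F(U)$ meets $\Omega$, then $F(U)$ meets $B(q,L)$ for every $q\in\Omega$.*

*Proof.* Choose $k>1$ with $ka<\pi/2$, and then $R>0$ with $\coth R<k$. Put

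$$h(t)=R-\frac1k\log\cos kt,\qquad L=h(a).$$

On $[-a,a]$ we have $R\le h\le L$ and $h''=k(1+h'^2)$. For $q\in\Omega$ define

$$w_q=d(q,F)-h(t),\qquad m(q)=\min_{\overline U}w_q .$$

The minimum exists because $F$ is proper, and $m$ is $1$-Lipschitz.

If $m(q)\le0$, a minimum point of $w_q$ projects into $B(q,L)$, so it lies in $U$. If $m(q)=0$, then moreover $d(q,F)=h(t)\ge R$ at this point, and Lemma 1 gives

$$\Delta w_q\le\coth R-k<0 .$$

This is impossible at an interior minimum. Hence $m$ has no zero on $\Omega$. It is negative at the points of $F(U)\cap\Omega$, so it is negative on all of $\Omega$. Thus for every $q\in\Omega$, a minimum point of $w_q$ lies in $U$ and projects into $B(q,L)$. ∎

## 3. Vertical tangent planes lie in a compact set

A tangent plane is *vertical* if it contains $\partial_t$. This happens exactly where $dF$ is singular.

**Proposition 3.** *If $\Sigma$ is homeomorphic to $\mathbb S^1\times[0,\infty)$, then it has no vertical tangent plane outside a compact set.*

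*Proof.* Identify $\Sigma$ smoothly with $\{z\in\mathbb R^2:|z|\ge1\}$, and fix $o\in\mathbb H$. By properness, some compact annulus $K=\{1\le|z|\le r\}$ contains $F^{-1}(B(o,L))$. Choose $D\ge L$ with $F(K)\subset B(o,D)$.

Consider the initial value problem

$$g''=(1+g'^2)\tanh g,\qquad g(0)=\delta,\qquad g'(0)=0. \tag{2}$$

For $\delta=0$ the solution is $g\equiv0$. By continuous dependence on initial data, there is $\delta_0>0$ such that, for both $\delta=\delta_0$ and $\delta=2\delta_0$, the solution exists on $[-\pi,\pi]$ and satisfies $|g|\le1$ there.

Suppose that the tangent plane is vertical at a point $p$ with

$$\sinh\delta_0\,\cosh d(o,F(p))>\sinh(D+1). \tag{3}$$

Since (3) holds outside a compact set, it suffices to reach a contradiction. We will construct a function $u$ with a saddle at $p$, a connected positive set, and no negative local minimum. The Jordan curve theorem will show that these properties are incompatible.

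**Step 1: the function $u$.** Use the hyperboloid model

$$\mathbb H=\{x_0^2-x_1^2-x_2^2=1,\ x_0>0\}.$$

The normal to $\Sigma$ at $p$ is horizontal. We may therefore choose the coordinates so that $F(p)=(1,0,0)$, the vector $N=\partial/\partial x_1$ is normal to $\Sigma$ at $p$, and $x_1(o)\ge0$. Then $x_0=\cosh d(F(p),\cdot)$. For $s\in\mathbb R$, the formula

$$\sinh\rho_s=x_1\cosh s+x_0\sinh s \tag{4}$$

defines the signed distance $\rho_s$ to a geodesic. It is strictly increasing in $s$, because $x_0>|x_1|$. At $F(p)$ we have $\rho_s=s$ and $\nabla\rho_s=N$.

Let $\delta\in\{\delta_0,2\delta_0\}$, let $g$ solve (2), and define functions on $\Sigma$ by

$$u_s=\rho_s(F)-g\bigl(t-t(p)\bigr),\qquad u=u_\delta .$$

They are well defined because $|t-t(p)|<\pi$. (The ambient surfaces $\{\rho_s=g(t-t(p))\}$ are pieces of tall rectangles.) At an interior critical point of $u_s$, Lemma 1 and (2) give $\Delta u_s=\tanh\rho_s-\tanh g$, which has the same sign as $u_s$. Hence:

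> $(*)$ In the interior of $\Sigma$, no $u_s$ has a positive local maximum or a negative local minimum.

By (3), (4) and $x_1(o)\ge0$, we have $\rho_\delta(o)>D+1$. So $\rho_\delta>1$ on $B(o,D)$, and therefore

$$u>0\quad\text{on }K.$$

Since $u(p)=0$ and $\partial\Sigma\subset K$, the point $p$ is interior. It is a critical point of $u$, because $\nabla\rho_\delta=N$ there and $g'(0)=0$. Lemma 1 and formula (1) give, at $p$,

$$\Delta u=0,\qquad \operatorname{Hess}u(\partial_t,\partial_t)=\langle N,A(\partial_t,\partial_t)\rangle-\tanh\delta .$$

The last expression is nonzero for at least one of the two values of $\delta$. Fix such a value. The Hessian of $u$ at $p$ is then nonzero and trace-free, hence indefinite. By Taylor's formula there are short straight segments $I_+,I_-\subset\Sigma\subset\mathbb R^2$, crossing at their common midpoint $p$, such that

$$u>0\ \text{ on } I_+\setminus\{p\},\qquad u<0\ \text{ on } I_-\setminus\{p\}.$$

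**Step 2: the set $\{u>0\}$ is connected.** One component of this set contains $K$. Suppose that $U$ is another. Then $U$ is open and misses $\partial\Sigma$, and $F(U)$ misses $B(o,L)$. On $\overline U\setminus U$ we have $u=0$, and so $\rho_\delta(F)\le1$.

The region $\Omega=\{\rho_\delta>L+1\}$ is one side of an equidistant curve, so it is connected. It contains $o$, and $\rho_\delta>1$ on $B(q,L)$ for each $q\in\Omega$. Since $F(U)$ misses $B(o,L)$, Lemma 2 shows that $F(U)$ misses $\Omega$. Thus

$$\rho_\delta(F)\le L+1\quad\text{on }\overline U. \tag{5}$$

Choose $s<\delta$ so close to $\delta$ that $u_s$ is positive somewhere in $U$. Let $Z=\overline U\cap\{u_s\ge0\}$. From (4) we obtain the identity

$$x_0\sinh(\delta-s)=\cosh s\,\sinh\rho_\delta-\cosh\delta\,\sinh\rho_s .$$

On $F(Z)$ we have $\rho_s\ge-1$ and, by (5), $\rho_\delta\le L+1$. Hence $x_0$ is bounded on $F(Z)$, and $Z$ is compact by properness.

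It follows that $u_s$ attains a positive maximum on $\overline U$. Since $u_s<u=0$ on $\overline U\setminus U$, the maximum is attained in $U$. This contradicts $(*)$.

**Step 3: the contradiction.** Extend $u$ continuously to $\mathbb R^2$ so that it is positive on the closed unit disc. Then $\{u>0\}$ is a connected open subset of the plane. So it contains a simple polygonal arc joining the two halves of $I_+\setminus\{p\}$. After passing to a subarc, we may assume that the arc meets $I_+$ only at its two endpoints, one on each side of $p$.

This arc and the part of $I_+$ between its endpoints form a simple closed polygon $J$, on which $u\ge0$. The segment $I_-$ crosses $J$ at $p$, so it contains points inside $J$. Hence the minimum of $u$ on the compact region bounded by $J$ is negative. It is attained neither on $J$ nor in the closed unit disc. So $u$ has a negative local minimum in the interior of $\Sigma$, contradicting $(*)$. ∎

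## 4. Proof of the Slab Theorem

**Proof of (a).** By Proposition 3, some closed disc $B$ contains $F(\partial\Sigma)$ and the projections of all points with a vertical tangent plane. Put $\Sigma'=F^{-1}(\mathbb H\setminus B)$. The map $F:\Sigma'\to\mathbb H\setminus B$ is a proper local diffeomorphism, hence a finite covering.

By properness, $\Sigma'$ contains the connected set $\{|z|>r'\}$ for some $r'$. Every component of $\Sigma'$ maps onto $\mathbb H\setminus B$, so it is unbounded and meets this set. Thus $\Sigma'$ is connected.

If $\Sigma$ is embedded, the local sheets of the covering are strictly ordered by height. The highest points of the fibres then form an open and closed subset of $\Sigma'$. This subset is all of $\Sigma'$, so there is only one sheet. ∎

For (b) we use two standard consequences of Hopf's strong maximum principle [5, Theorem 3.5].

- If two minimal surfaces meet at an interior point, and near it one lies on one side of the other, then they coincide near that point.
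- On a connected surface without boundary, a nonnegative solution of $\Delta\nu+c\nu=0$, with $c$ continuous, is either positive or identically zero.

**Proof of (b).** The surface $\Sigma$ is not compact. Otherwise the harmonic function $t$ would be constant, and $F$ would be a local diffeomorphism from a closed surface to $\mathbb H$. So a simply connected $\Sigma$ is a plane, and in all cases $\Sigma$ is the union of a compact set and one annular end. By (a), there is a closed disc $B$ such that $\Sigma\setminus(B\times\mathbb R)$ is a graph over $\mathbb H\setminus B$.

We first show that $F$ is injective. For $\tau>0$, let $\Sigma_\tau$ be $\Sigma$ translated upward by $\tau$. Every intersection $\Sigma\cap\Sigma_\tau$ lies in the compact set $\Sigma\cap(B\times\mathbb R)$. If $F$ is not injective, some such intersection is nonempty, and by compactness there is a largest $\tau$ for which this happens.

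Near each point of this last intersection, $\Sigma_\tau$ lies on one side of $\Sigma$. Otherwise a short path in $\Sigma_\tau$ from one side to the other would still meet $\Sigma$ after being raised slightly. So the two surfaces coincide near each such point. Then $\Sigma\cap\Sigma_\tau$ is a nonempty compact open subset of the connected noncompact surface $\Sigma$, which is impossible.

Thus $F$ is injective. It is open by invariance of domain and closed by properness, so it is a homeomorphism onto $\mathbb H$.

Finally, orient $\Sigma$ so that $F$ preserves orientation. The Jacobian of $F$ is the vertical component $\nu=\langle n,\partial_t\rangle$ of the unit normal $n$. Hence $\nu\ge0$, and $\nu>0$ on the end. Since $\partial_t$ is a Killing field, $\nu$ satisfies the Jacobi equation

$$\Delta\nu+\bigl(|A|^2+\operatorname{Ric}(n,n)\bigr)\nu=0 .$$

Therefore $\nu>0$ everywhere. So $F$ is a diffeomorphism, and $\Sigma$ is an entire smooth graph. In particular, it is simply connected. ∎
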